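# TIME-CHANGE EQUATIONS AND CATALYTIC BRANCHING DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

Kurtz's time-change equation represents a diffusion by independent Brownian motions run on state-dependent clocks. We show that it can have no strong solution, even when its coefficients are polynomials and the corresponding Itô equation is explicitly solvable. For a family that contains a catalytic branching diffusion and an uncorrelated Heston model, we determine exactly when strong existence and pathwise uniqueness hold, including the critical case. In those two models, with a nonzero linear drift, both properties fail precisely when the catalyst can reach zero.

*AMS subject classifications.* Primary 60H10; secondary 60J60, 60J80, 60K37.

*Key words and phrases.* Multiple time change, strong solution, pathwise uniqueness, catalytic branching process, squared Bessel process, two-point motion.

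**1. Introduction.** A diffusion can be built from independent Brownian motions $W_1,\dots,W_n$ without stochastic integrals, by means of the *time-change equation*

$$Z(t)=Z(0)+\sum_{j=1}^n\zeta_jW_j\Big(\int_0^ta_j(Z(s))\,ds\Big)+\int_0^tF(Z(s))\,ds.\tag{1.1}$$

Here the $\zeta_j$ are fixed vectors and the $a_j\ge0$ are rates. Equations of this kind were developed by Kurtz [12], and they arise directly in the diffusion approximation of density-dependent Markov chains; see [7], Chapters 6 and 11. The law of a nonanticipating solution is governed by the same martingale problem as the Itô equation with diffusion vectors $\sqrt{a_j}\zeta_j$. Whether the solution is determined by the Brownian paths is a different matter. The clocks solve an ordinary differential equation whose right-hand side is only as regular as Brownian motion. The problem of pathwise uniqueness with several clocks is left open in [13], Section 3.

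The published positive results rely on special structure. Kallsen [11] raised the question of adaptedness for affine processes. Existence was studied by Gabrielli and Teichmann [8], and Caballero, Pérez Garmendia and Uribe Bravo [2] proved existence and uniqueness on $\mathbb R_+^m\times\mathbb R^n$ by a monotonicity argument. Time-inhomogeneous equations with a single clock are treated in [6]. We know of no earlier example in which (1.1) has no strong solution although the Itô equation has smooth coefficients.

We give such examples, and locate the transition exactly, in the system

$$X(t)=X(0)+2W_1\Big(\int_0^tX(s)\,ds\Big)+\int_0^t(\nu+\kappa X(s))\,ds,\tag{1.2}$$

$$Y(t)=y+W_2\Big(\int_0^tX(s)^\alpha Y(s)^p\,ds\Big)+\beta\int_0^tY(s)\,ds.\tag{1.3}$$

For $\alpha=p=1$ this is a catalytic branching diffusion, whose Itô form has a unique strong solution by Dawson and Li [5], Theorem 6.3. For $\alpha=1$ and $p=2$ it is an uncorrelated Heston model. Theorem 6.1 states that strong existence and pathwise uniqueness both fail if $\beta\ne0$ and $\nu<2\min(1,\alpha)$, and both hold otherwise. The same proof shows that

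$$Z_1(t)=W_1(t),\qquad Z_2(t)=1+W_2\Big(\int_0^tZ_1(s)^2Z_2(s)^2\,ds\Big)+\int_0^tZ_2(s)\,ds\tag{1.4}$$

has no strong solution. Thus no smoothness assumption on $\sqrt{a_j}$ and $F$ ensures pathwise uniqueness for (1.1). The mechanism requires a rate that vanishes.

As in [5], we regard the catalyst as a random coefficient in an equation for the reactant. We then study the difference of two reactants that share their catalyst and their noise. In our setting this difference preserves volume, is stretched near the zeros of the catalyst, and is smoothed during its excursions. Together these effects separate two solutions that start at the same point.

Amplification through infinitely many scales underlies the examples of Barlow [1], and more recently those of Hess-Childs and Rowan [9]. The use of two-point motions to detect splitting in incompressible flows is familiar from Le Jan and Raimond [14]. Our smoothing estimate is a Doeblin-type bound, obtained by finite-dimensional shifts in the manner of [4].

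NOTATION. Throughout, $\nu,\alpha,p,y>0$ and $\kappa,\beta\in\mathbb R$. The initial value $X(0)\ge0$ is deterministic, and is assumed positive if $\nu\ge2$. We write $|A|$ for the Lebesgue measure of a set and $|\Pi|$ for the mass of a measure. The positive constants $c$ and $C$ may change from line to line.

**2. Time-change equations.** In this section we define solutions and reduce (1.3) to an Itô system. By [2], Theorem 1, equation (1.2) has a unique nonnegative solution $X$, determined by $W_1$. For $\kappa=0$ it is the squared Bessel process $\mathrm{BESQ}(\nu)$. For general $\kappa$ its law is equivalent to that of $\mathrm{BESQ}(\nu)$ on bounded time intervals; see [15]. Hence the zero set of $X$ is Lebesgue null, and it is nonempty with positive probability if and only if $\nu<2$. Write
$$\tau(t)=\int_0^tX(s)^\alpha Y(s)^p\,ds .$$

DEFINITION 2.1. Let $(\mathscr G_v)_{v\ge0}$ be a filtration satisfying the usual hypotheses, such that $W_2$ is a $(\mathscr G_v)$-Brownian motion and $W_1$ is $\mathscr G_0$-measurable. A *solution* is a nonnegative continuous process $Y$ satisfying (1.3) for which every $\tau(t)$ is a $(\mathscr G_v)$-stopping time. It is *strong* if it is a.s. a measurable function of $(W_1,W_2)$. *Pathwise uniqueness* holds if any two solutions with the same filtration and Brownian motions are indistinguishable.

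A solution that is compatible in the two-parameter sense of [13] satisfies this definition, as one sees by letting the first parameter tend to infinity. Our uniqueness and nonexistence results therefore apply to that class too.

PROPOSITION 2.1. *A solution exists on some probability space, and every solution is absorbed at zero. If pathwise uniqueness holds, there is a strong solution.*

PROOF. Take a Brownian motion $B$ independent of $W_1$, and include $W_1$ in the initial $\sigma$-field. Solve
$$dY=\beta Y\,dt+(X^\alpha Y^p)^{1/2}\,dB$$
with absorption at zero. There is no explosion, because $e^{-\beta t}Y(t)$ is a nonnegative local martingale. The Dambis–Dubins–Schwarz theorem then provides $W_2$ and $(\mathscr G_v)$.

For any solution, integration by parts gives

$$e^{-\beta t}Y(t)=y+\int_0^te^{-\beta s}\,dW_2(\tau(s)).\tag{2.1}$$

This is a nonnegative $(\mathscr G_{\tau(t)})$-local martingale, so it is absorbed at zero.

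The last assertion is the Yamada–Watanabe theorem in the form of [13], Theorem 1.5 and Lemma 2.10: existence of a compatible solution and uniqueness for jointly compatible solutions imply strong existence. We apply it with input $\sigma$-fields generated by $W_1$ and $W_2|_{[0,v]}$, and output $\sigma$-fields generated by the events $\{\tau(t)\le u\}$ for $t\ge0$ and $u\le v$. □

Fix $t_1>0$ and a compact interval $I\subset(0,\infty)$ with $y$ in its interior. Set

$$A(t)=\int_0^te^{p\beta s}X(s)^\alpha\,ds,\qquad \sigma(A(t))=e^{-\beta t},\qquad 0\le t\le t_1,\tag{2.2}$$

and extend $\sigma$ by constants to a continuous function on $\mathbb R$. Then $\sigma$ is monotone, bounded and bounded away from zero. Let $k$ be a bounded smooth function on $\mathbb R$, with all derivatives bounded, such that $\inf k>0$ and $k(z)=z^p$ on $I$. Consider the system

$$dx(v)=\frac{dv}{k(M(v))},\qquad dM(v)=\sigma(x(v))\,dW(v).\tag{2.3}$$

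For a solution started at $(0,y)$, let $v_*$ be the first time at which $M\in\partial I$ or $x=A(t_1)$.

PROPOSITION 2.2. *Let $Y$ be a solution of (1.3). The relations*
$$x(\tau(t))=A(t),\qquad M(\tau(t))=e^{-\beta t}Y(t)$$
*define an adapted solution of (2.3), with $W=W_2$, up to time $v_*$.*

PROOF. The clock $\tau$ is continuous, and strictly increasing while $Y>0$. Its inverse is adapted because the $\tau(t)$ are stopping times. The first equation is the identity $d\tau=(e^{-\beta t}Y)^p\,dA$, and the second follows from (2.1). □

PROPOSITION 2.3. *Let $\sigma$ be deterministic. For all solutions of (2.3) started at $(0,y)$ and defined up to $v_*$, the joint law of the stopped process $(x,M)(\cdot\wedge v_*)$ and the whole path $W$ is the same.*

PROOF. Use $x$ as the time variable. Then $M$ solves $dM=\sigma(x)\sqrt{k(M)}\,dB(x)$ for a Brownian motion $B$. The coefficient is Lipschitz in $M$, so the law of the stopped path is unique. This path determines $v=\int k(M)\,dx$ and $W=\int\sigma^{-1}dM$ up to $v_*$. After $v_*$ the increments of $W$ form an independent Brownian motion. □

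**3. Uniqueness under an integral condition.** Since $x$ moves at a speed bounded away from zero, only the $L^2$ modulus of continuity of $\sigma$ enters the comparison of two solutions. In this section $\sigma$ may be $\mathscr G_0$-measurable.

THEOREM 3.1. *Suppose that a.s. there is $C<\infty$ such that*

$$\int_{\mathbb R}[\sigma(x+s)-\sigma(x)]^2\,dx\le Cs^2\log(1/s),\qquad 0<s<1/2.\tag{3.1}$$

*Then two solutions of (2.3) with the same initial value and Brownian motion agree up to any stopping time to which both are defined.*

PROOF. Call the solutions $(x,M)$ and $(x',M')$. Put $m=M'-M$ and $D(v)=\sup_{u\le v}|x'(u)-x(u)|$. By monotonicity and $dv=k(M)\,dx$,
$$\langle m\rangle_v\le C\int_{\mathbb R}[\sigma(x+D(v))-\sigma(x-D(v))]^2\,dx\le CD(v)^2\log\frac1{D(v)}$$
while $D(v)$ is small. The Dambis–Dubins–Schwarz Brownian motion of $m$ is a.s. bounded on $[0,u]$ by $(u\log(1/u))^{1/2}$ for all small $u$. Hence $|m(v)|\le CD(v)\log(1/D(v))$ while $D(v)$ stays below a positive random threshold. Since $1/k$ is Lipschitz,
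$$D(v)\le C\int_0^vD(u)\log\frac1{D(u)}\,du$$
in that range. Osgood's lemma gives $D=0$, and then $m=0$. □

**4. The difference of two solutions.** In this section $\sigma$ is deterministic, monotone, bounded and bounded away from zero. Let $U$ be a compact interval, and let $U'$ be a compact neighbourhood of $U$ on which $(\log k)'$ and $(\log k)''$ have no zeros. Constants depend only on $k$, $U$, $U'$, the bounds of $\sigma$, and the number $\eta$ once it has been fixed. They do not depend on derivatives of $\sigma$.

The following definition describes a rough stretch of $\sigma$ followed by a regular one. Fix $L\ge7$.

DEFINITION 4.1. Let $0<\eta<1/2$, $0<\lambda<1$ and $r=\lambda^7$. An *$\eta$-block of scale $\lambda$* is a pair $(g,x_1)$ with
$$2r<g,\qquad g+\lambda<x_1,\qquad x_1+2\lambda<\lambda^{3/4},$$
for which the following hold.

(a) $|\sigma(2\lambda^{3/4})-\sigma(-\lambda^{3/4})|<\eta$.

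(b) On some interval $(g,x_2)$ with $x_2>x_1+2\lambda$, the function $\sigma$ is $C^1$ and $|\sigma'(x)|\le1/(x-g)$.

(c) There is a real $\ell$ with $|\ell|\ge\lambda$ such that $|\lambda\ell^{-1}\sigma'(x_1+\lambda u)-e^u|<\eta$ for $-1\le u\le2$.

(d) There is $s\in[\lambda^L,r]$ such that $\int_{g-r}^g[\sigma(x+s)-\sigma(x)]^2\,dx>(s/r)^2$.

The *span* of the block is $[g-2r,x_1+\lambda]$.

Let $\varphi$ be a smooth probability density supported in $[0,1]$. A block for $\sigma$ is also a block for $\int\sigma(\cdot+\varepsilon z)\varphi(z)\,dz$ when $\varepsilon$ is small. For the rest of this section we assume that $\sigma$ is smooth with bounded derivatives.

Take two solutions $(x,M)$ and $(x',M')$ of (2.3) with the same $W$. Put $\delta=x'-x$ and $m=M'-M$, and use $x$ as time. Then $(M,\delta,m)$ is the Markov process given by

$$\begin{aligned}dM&=\sigma(x)\sqrt{k(M)}\,dB,\\ dm&=[\sigma(x+\delta)-\sigma(x)]\sqrt{k(M)}\,dB,\\ d\delta&=m\,q(M,m)\,dx,\end{aligned}\tag{4.1}$$

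where
$$q(M,m)=k(M)\int_0^1(1/k)'(M+zm)\,dz .$$
The function $q$ and its derivatives are bounded, and $q(M,0)=-(\log k)'(M)$.

LEMMA 4.1. *The measure $\pi=k(M)^{-1}\,dM\,d\delta\,dm$ is invariant for (4.1). In particular, the bound $\Pi\le K\pi$ is preserved when a measure $\Pi$ is carried forward by the transition kernels.*

PROOF. The generator is
$$\tfrac12k(M)V_x^2+mq(M,m)\partial_\delta,\qquad V_x=\sigma(x)\partial_M+[\sigma(x+\delta)-\sigma(x)]\partial_m .$$
The coefficients of $V_x$ do not depend on $(M,m)$, and $mq/k$ does not depend on $\delta$. Hence the generator of a rapidly decreasing function has $\pi$-integral zero. The coefficients are bounded and smooth with bounded derivatives, so the transition operators map $C_c^\infty$ into the rapidly decreasing functions. Now integrate the backward equation. □

Fix a block. We shall use the elementary bound

$$\int_J[\sigma(x+s)-\sigma(x)]^2\,dx\le s\eta^2,\tag{4.2}$$

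valid when the intervals $J$ and $J+s$ lie in $[-\lambda^{3/4},2\lambda^{3/4}]$. It follows from (a) and monotonicity. Put $\sigma^*(x)=\sigma(x\wedge(x_1+2\lambda))$. For $x_0\in[g-2r,g]$ define nonnegative functions $G$ and $\omega$ by

$$G(\mu)^2=\int_0^\infty[\sigma^*(x_0+ze^\mu)-\sigma^*(x_0+z)]^2\,dz,\qquad \omega(\delta)^2=\int_{x_0}^{x_1}[\sigma(x+\delta)-\sigma(x)]^2\,dx .$$

The function $\omega$ measures the noise that $m$ receives when $\delta$ is frozen. The function $G$ will control the error made by freezing it.

LEMMA 4.2. *Suppose that $\lambda$ is small in terms of $\eta$, and let $0<\mu_0\le\lambda^L$. Put $n=\lceil2/\eta^2\rceil$ and $D=8nr\mu_0$. Then $x_0$ can be chosen so that*

$$G(\mu)\le2\eta\mu\quad\text{for }\mu\ge\mu_0,\qquad \omega(\delta)\ge\mu_0\quad\text{for }|\delta|\ge D.\tag{4.3}$$

PROOF. On $[0,\infty)$ the function $G$ is nondecreasing, and it is subadditive by Minkowski's inequality. Therefore

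$$G(\mu)\le2(\mu/\mu_0)G(\mu_0),\qquad \mu\ge\mu_0.\tag{4.4}$$

If $x_0=g$, then (b) gives $G(\mu_0)^2\le\lambda^{3/4}\mu_0^2$. If $x_0=g-2r$, we restrict the integral to $r\le z\le2r$ and obtain $G(s/r)\ge s/r$ from (d). Then $G(\mu_0)\ge\mu_0/2$ by (4.4). By continuity we can choose $x_0$ with $G(\mu_0)=\eta\mu_0$, and the first assertion follows.

The range $z\ge4r$ contributes at most $4\lambda^{3/4}\mu_0^2$ to $G(\mu_0)^2$, by (b). The range $z\le D$ contributes at most $2D\mu_0\eta^2$, by (4.2). In the remaining range, $z(e^{\mu_0}-1)\le s_0:=8r\mu_0$. For small $\lambda$ it follows that

$$\int_{x_0+D}^{x_0+4r}[\sigma(x+s_0)-\sigma(x)]^2\,dx\ge\eta^2\mu_0^2/2.\tag{4.5}$$

Let $|\delta|\ge D=ns_0$. By monotonicity, $[\sigma(x+\delta)-\sigma(x)]^2$ is at least the sum of the squares of $n$ consecutive increments of $\sigma$ of step $s_0$, starting at $x$. The integral of each square over $[x_0,x_1]$ dominates the left side of (4.5). Hence $\omega(\delta)^2\ge n\eta^2\mu_0^2/2\ge\mu_0^2$. □

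Define
$$O_\lambda=\{(M,\delta,m):M\in U',\ |\delta|\le\lambda^{21/20},\ |m|\le\lambda^{1/3}\}.$$
In the next two lemmas, $\eta$ is sufficiently small and $\lambda$ is sufficiently small in terms of $\eta$.

LEMMA 4.3. *Choose $x_0$ as in Lemma 4.2, and start (4.1) at time $x_0$ from $(M_0,\delta_0,m_0)\in O_\lambda$. If $|\delta_0|\ge D$ or $|m_0|\ge\mu_0$, then*
$$\mathbf P\{|\delta(x_1)|+\lambda|m(x_1)|\ge c\lambda\mu_0\}\ge c.$$

PROOF. Put $\mu=|\delta_0|+|m_0|+\omega(\delta_0)$, so that $\mu_0\le\mu\le3\lambda^{1/3}$. Let
$$m^0(x)=m_0+\int_{x_0}^x[\sigma(z+\delta_0)-\sigma(z)]\sqrt{k(M(z))}\,dB(z).$$
The total quadratic variation of $m^0$ on $[x_0,x_1]$ lies between two constant multiples of $\omega(\delta_0)^2$. The Burkholder and Paley–Zygmund inequalities give $c_1\in(0,1)$ such that
$$\mathbf P\{|m^0(x_1)|\ge4c_1(\mu-|\delta_0|)\}\ge2c_1 .$$
By Doob's inequality there is $H\ge1$ with $\mathbf P\{\sup|m^0|>H\mu\}\le c_1/2$. Neither $c_1$ nor $H$ depends on $\eta$, and the same is true of the constants below.

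Let $S$ be the first time at which $|m|=3H\mu$, or $x_1$ if that is earlier. For $x\le S$,

$$|\delta(x)-\delta_0|\le C\mu(x-x_0).\tag{4.6}$$

We claim that

$$\int_{x_0}^S[\sigma(x+\delta(x))-\sigma(x+\delta_0)]^2\,dx\le C\eta^2\mu^2.\tag{4.7}$$

Where $x-x_0\le2|\delta_0|$, the displacement in (4.6) is at most $C\mu^2$. Monotonicity and (4.2) bound this part of the integral.

Elsewhere, $z=x+\delta_0-x_0$ is at least $(x-x_0)/2$. Both $x+\delta(x)$ and $x+\delta_0$ then lie between $x_0+ze^{-C\mu}$ and $x_0+ze^{C\mu}$. They also lie below $x_1+2\lambda$, because $|\delta_0|+C\mu\lambda^{3/4}\le\lambda$. This part is therefore at most $e^{C\mu}G(2C\mu)^2$, and (4.3) proves (4.7).

By (4.7) and Doob's inequality, for small $\eta$ we have
$$\mathbf P\Big\{\sup_{x\le S}|m-m^0|>c_1\mu\Big\}\le c_1/2 .$$
The three favourable events thus occur together with probability at least $c_1$, and then $S=x_1$. If $|\delta_0|\le\mu/2$, they give $|m(x_1)|\ge c_1\mu$. If $|\delta_0|>\mu/2$, then (4.6) gives $|\delta(x_1)|\ge\mu/4$. □

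LEMMA 4.4. *Start (4.1) at time $x_1$ from $(M_0,\delta_0,m_0)\in O_\lambda$, and suppose that $R=|\delta_0|+\lambda|m_0|>0$. The law at time $x_1+\lambda$ dominates a measure of mass at least $c$ whose Lebesgue density is at most $R^{-2}\lambda^{-5/2}$.*

PROOF. *Step 1: rescaling.* Put
$$\rho=R/\lambda,\qquad d_0=\delta_0/R,\qquad n_0=m_0/\rho,\qquad q_0=q(M_0,m_0),\qquad N=|\ell|+|n_0|.$$
Then $\rho\le2\lambda^{1/20}$ and $|d_0|+|n_0|=1$. By (a) and (c), $|\ell|\le C\eta$. Let $\bar\delta(u)=d_0+q_0n_0u$. For $x=x_1+\lambda u$ with $0\le u\le1$, define $\xi(u)\in\mathbb R^3$ by

$$M=M_0+\sqrt\lambda\,\xi_1,\qquad m=\rho(n_0+\ell\sqrt\lambda\,\xi_2),\qquad \delta=R(\bar\delta(u)+N\sqrt\lambda\,\xi_3).\tag{4.8}$$

Then $\xi(0)=0$ and, for a standard Brownian motion $b$,

$$\begin{aligned}d\xi_1&=\sigma(x)\sqrt{k(M)}\,db,\\ d\xi_2&=(\rho\ell)^{-1}[\sigma(x+\delta)-\sigma(x)]\sqrt{k(M)}\,db,\\ d\xi_3&=(\rho N\sqrt\lambda)^{-1}[mq(M,m)-m_0q_0]\,du.\end{aligned}\tag{4.9}$$

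The map (4.8) has Jacobian of modulus $R^2|\ell|N\sqrt\lambda\ge R^2\lambda^{5/2}$. It is therefore enough to show that the law of $\xi(1)$ dominates a measure of mass $c$ with density at most one.

On the right of (4.9) replace each $\xi_i$ by $\chi(\xi_i)$. Here $\chi$ is smooth with bounded derivatives, $|\chi'|\le1$, $|\chi|\le2\lambda^{-1/4}$, and $\chi(z)=z$ for $|z|\le\lambda^{-1/4}$. By (c), the two diffusion coefficients are now uniformly bounded and have gradients $O(\sqrt\lambda)$. The drift is uniformly Lipschitz and equals
$$e_1\chi(\xi_1)+e_2\chi(\xi_2)+O(\lambda^{1/4}|\xi|),$$
where
$$e_1=\frac{n_0}{N}\,\partial_Mq(M_0,m_0),\qquad e_2=\frac{\ell}{N}\,[q_0+m_0\partial_mq(M_0,m_0)].$$
The moments of $\sup|\xi|$ are uniformly bounded. The truncation thus changes the solution with probability tending to zero as $\lambda\to0$, and we may work with the truncated system.

*Step 2: Gaussian approximation.* Let $f_1(u)$ and $f_2(u)$ be the diffusion coefficients at $\xi=0$, and put
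$$f_3(u)=(1-u)(e_1f_1(u)+e_2f_2(u)),\qquad \Gamma=\Big(\int_0^1f_i\,db\Big)_{i=1}^3 .$$
The estimates of Step 1 give $\xi(1)-\Gamma\to0$ in $L^2$ as $\lambda\to0$, uniformly in the block and the initial state.

We check that the Gram matrix of $f_1,f_2,f_3$ in $L^2[0,1]$ is uniformly invertible. Up to the factor $\sqrt{k(M_0)}$ and uniform errors $O(\eta+\rho)$, these functions are

$$\sigma(x_1),\qquad \bar\delta(u)e^u,\qquad (1-u)[e_1\sigma(x_1)+e_2\bar\delta(u)e^u].\tag{4.10}$$

By the choice of $U'$, both $|q_0|$ and $|e_1|+|e_2|$ are bounded above and away from zero. In particular $\bar\delta$ is a nonzero polynomial. In a linear relation among the functions (4.10), the polynomial part and the coefficient of $e^u$ must vanish separately. Since $(e_1,e_2)\ne0$, the relation is trivial. The parameters range over a compact set, so the smallest eigenvalue of the Gram matrix is bounded below. This persists for the $f_i$ when $\eta$ and $\lambda$ are small.

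*Step 3: a lower bound for the law.* Let $f_i^*$ be the dual basis in the span of the $f_i$. These functions are uniformly bounded. For $\theta\in\mathbb R^3$ with $|\theta|\le3$, let $\Psi(\theta)$ be the value at time one of the truncated system driven by $b+\sum_i\theta_i\int_0^\cdot f_i^*\,du$.

The map $\Psi$ has a smooth version, and the uniform Lipschitz bounds give $\sup_\theta\mathbf E|\nabla\Psi(\theta)|^6\le C$. As in Step 2, $\Psi(\theta)-\Gamma-\theta\to0$ in $L^2$, uniformly in $\theta$. On a ball in $\mathbb R^3$ we have, for every $\varepsilon>0$,
$$\|f\|_\infty\le\varepsilon\|\nabla f\|_6+C_\varepsilon\|f\|_2 .$$
Consequently $\mathbf E\sup_\theta|\Psi(\theta)-\Gamma-\theta|\to0$. Since $\mathbf P\{|\Gamma|\le1\}\ge c$, the event
$$\sup_{|\theta|\le3}|\Psi(\theta)-\theta|\le2$$
has probability bounded below. On this event the range of $\Psi$ contains the unit ball, by Brouwer's theorem.

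Let $E$ be a Borel subset of the unit ball. The area formula, the Cauchy–Schwarz inequality and the Cameron–Martin formula give
$$c|E|\le\mathbf E\int_{|\theta|\le3}1_E(\Psi)|\det\nabla\Psi|\,d\theta\le C\sup_\theta\mathbf P\{\Psi(\theta)\in E\}^{1/2}\le C\,\mathbf P\{\Psi(0)\in E\}^{1/4}.$$

Let $f$ be the density of the absolutely continuous part of the law of $\Psi(0)$. If $f>1$ on half of the unit ball, then $\int(f\wedge1)\ge c$. Otherwise apply the last inequality to the part of the ball where $f\le1$, after removing a null set that carries the singular part. Again $\int(f\wedge1)\ge c$. □

From now on $\eta$ is fixed so that Lemmas 4.3 and 4.4 hold.

PROPOSITION 4.1. *Consider an $\eta$-block of sufficiently small scale $\lambda$. Let (4.1) start at time zero, and suppose that it stays in $O_\lambda$ throughout $[0,\lambda^{3/4}]$ with probability at least $1-\varepsilon$. Let $\Pi$ be a measure dominated both by its law at time $g-2r$ and by $K\pi$, where $K\ge\lambda^{-2L-6}$. Then the image of $\Pi$ at time $x_1+\lambda$ dominates a measure $\Pi'$ with*
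$$|\Pi'|\ge c|\Pi|-2\varepsilon-C\lambda,\qquad \Pi'\le C\lambda^{3/2}K\pi .$$

PROOF. Take $\mu_0=\lambda^{-3}K^{-1/2}\le\lambda^L$ and choose $x_0$ by Lemma 4.2. At time $x_0$ discard the mass outside $O_\lambda$, and also the mass in
$$\{M\in U',\ |\delta|<D,\ |m|<\mu_0\}.$$
By Lemma 4.1 the latter is at most $CKr\mu_0^2=C\lambda$. Lemma 4.3 shows that a fixed fraction of what remains has $R\ge c\lambda\mu_0$ at time $x_1$. Discard once more the mass outside $O_\lambda$, and apply Lemma 4.4 to the rest. The resulting density is at most
$$C\mu_0^{-2}\lambda^{-9/2}=C\lambda^{3/2}K.$$
The measure in Lemma 4.4 can be chosen measurably in the initial state, as the minimum of the transition law and the stated multiple of Lebesgue measure. □

**5. Construction of two solutions.** In this section we iterate Proposition 4.1 over infinitely many blocks. We keep the assumptions of Section 4, except that $\sigma$ is now merely continuous.

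HYPOTHESIS 5.1. There is $L\ge7$ with the following property. For every $\eta\in(0,1/2)$, the function $\sigma$ has a sequence of $\eta$-blocks of decreasing scales $\lambda_j$. Each span lies to the left of the preceding one, and $j^{-1}\log(1/\lambda_j)$ has a positive finite limit.

THEOREM 5.1. *Suppose that Hypothesis 5.1 holds, and let $M_*$ have any law on $U$. On some filtered probability space there are two solutions of (2.3), started at $(0,M_*)$ and driven by the same Brownian motion, which a.s. differ on every interval $[0,v]$ with $v>0$.*

PROOF. Put $Q=4L+12$, and define
$$\Lambda_0=1/2,\qquad \Lambda_{n+1}=\Lambda_n^{1+1/Q},\qquad K_n=\Lambda_n^{-Q}.$$
The number of scales $\lambda_j$ in $(\Lambda_{n+1},\Lambda_n]$ grows exponentially in $n$. For $n\ge n_0$, with $n_0$ large, choose $n$ of the corresponding blocks and call them generation $n$. Their scales satisfy $\lambda\ge\Lambda_n^2$, so $K_n\ge\lambda^{-2L-6}$. As $x$ increases, generation $n$ is met before generation $n-1$.

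Fix $N\ge n_0$. Choose a mollification $\sigma_N$ with $\|\sigma_N-\sigma\|_\infty\le1/N$ that retains the blocks of generations $n_0,\dots,N$. Solve (2.3) twice with coefficient $\sigma_N$ and the same $W$. Take $x(0)=0$, and given $M_*$ let $(M,\delta,m)(0)$ be uniform on a cube of side $CK_N^{-1/3}$ centred at $(M_*,0,0)$. For a suitable $C$ this conditional law is at most $K_N\pi$. The following estimates are conditional on $M_*$ and uniform in it.

The side of the cube is at most $C\lambda^2$ for each scale in use. The martingales $M$ and $m$ have bounded diffusion coefficients, and $|d\delta/dx|\le C|m|$. By Doob's inequality, Proposition 4.1 therefore applies with $\varepsilon=C\lambda^{1/12}$.

Suppose that at the start of generation $n$ the law dominates a measure $\Pi\le K_n\pi$. Apply Proposition 4.1 in the first block and set aside the resulting measure $\Pi'$. The remainder is still dominated by the law and by $K_n\pi$, so we can repeat the operation in each of the $n$ blocks. The mass never set aside is at most
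$$(1-c)^n+C\Lambda_n^{1/12}.$$
By Lemma 4.1, the parts set aside, carried to the end of the generation, have sum at most
$$Cn\Lambda_n^{3/2}K_n\pi\le\Lambda_nK_n\pi\le K_{n-1}\pi .$$
We use this sum as the measure $\Pi$ for generation $n-1$.

Let
$$\varepsilon_n=\sum_{i\ge n}\big[(1-c)^i+C\Lambda_i^{1/12}\big],$$
which tends to zero. Fix $x>0$, and take $n$ so large that generation $n$ lies to the left of $x$. For every $N\ge n$, the law at time $x$ is the sum of a measure at most $K_{n-1}\pi$ and a measure of mass at most $\varepsilon_n$. Hence, for $H,z>0$,

$$\mathbf P\{|M(x)|<H,\ |\delta(x)|+|m(x)|<z\}\le\varepsilon_n+CK_{n-1}Hz^2.\tag{5.1}$$

Return to the time variable $v$. The coefficients are uniformly bounded and converge uniformly to continuous limits. The two solutions and $W$ are therefore tight as $N\to\infty$, and any weak limit consists of two solutions of (2.3) from $(0,M_*)$ with a common Brownian motion.

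The speed of $x(v)$ is bounded above and away from zero, so the state at the passage time of a level is a continuous functional. The event in (5.1) is open, so the bound passes to the limit. Let $z\to0$, then $H\to\infty$, then $n\to\infty$. We find that the solutions a.s. differ at the passage time of each rational level $x>0$. These times tend to zero with $x$. □

**6. Catalytic branching diffusions.** We now verify the conditions of Sections 3 and 5 for the function $\sigma$ in (2.2). Since $X>0$ almost everywhere, $\sigma$ is absolutely continuous, and

$$\sigma'(A(t))=-\beta e^{-(1+p)\beta t}X(t)^{-\alpha}\quad\text{when }X(t)>0,\ 0<t<t_1.\tag{6.1}$$

PROPOSITION 6.1. *If $\beta=0$ or $\nu\ge2\min(1,\alpha)$, then (3.1) holds a.s.*

PROOF. If $\beta=0$, then $\sigma$ is constant. If $\nu\ge2$, then $X$ is positive and $\sigma$ is Lipschitz.

Suppose that $2\alpha\le\nu<2$. The process $\mathrm{BESQ}(\nu)$ has continuous local times with respect to its speed measure, a multiple of $z^{\nu/2-1}dz$; see [10]. Hence, with a random constant,
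$$|\{t\le t_1:X(t)^\alpha\le s\}|\le Cs^{\nu/(2\alpha)}\le Cs,\qquad 0<s\le1 .$$
Write $|\sigma'|=f_1+f_2$, according as $X^\alpha>s$ or $X^\alpha\le s$. By (6.1), for $s<1/2$,
$$\|f_1\|_2^2\le C\int_0^{t_1}X^{-\alpha}1_{\{X^\alpha>s\}}\,dt\le C\log(1/s),\qquad \|f_2\|_1\le Cs .$$
Young's inequality gives
$$\|\sigma(\cdot+s)-\sigma\|_2\le s\|f_1\|_2+\sqrt s\,\|f_2\|_1,$$
which proves (3.1). □

For the converse, assume $\nu<2$ and put $d=1-\nu/2$. Call an excursion of $\mathrm{BESQ}(\nu)$ a *$w$-excursion* if its length lies in $[w,2w]$ and its height is at most $C_0w$. By scaling, these excursions have Itô measure $2c_0w^{-d}$, and $c_0>0$ if $C_0$ is fixed large enough.

LEMMA 6.1. *Let $0<\vartheta<d$, and let $X$ be $\mathrm{BESQ}(\nu)$ started at zero. Almost surely, every left endpoint $\gamma$ of an excursion has the following properties.*

(i) *The ratio $X(t)^{-\alpha}\int_\gamma^tX(s)^\alpha\,ds$ tends to zero as $t\downarrow\gamma$.*

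(ii) *For all sufficiently small $w$ of the form $2^{-i}$, the interval $[\gamma-w^\vartheta,\gamma]$ contains at least $c_0w^{\vartheta-d}$ of the $w$-excursions.*

PROOF. An excursion conditioned to reach a level runs, until it does so, as $\mathrm{BESQ}(4-\nu)$ from zero; see [15], Section 3. For that transient process $\tilde X$, scaling and the maximal inequalities for $\tilde X$ and $\tilde X^{-d}$ give
$$\mathbf P\Big\{\sup_{s\le t}\tilde X(s)>t^{1-\varepsilon}\Big\}\le Ct^\varepsilon,\qquad \mathbf P\Big\{\inf_{s\ge t}\tilde X(s)<t^{1+\varepsilon}\Big\}\le Ct^{\varepsilon d}.$$
By the Borel–Cantelli lemma along dyadic times, $\tilde X(t)=t^{1+o(1)}$ as $t\downarrow0$. This proves (i).

Index the excursions by local time and fix a local time $z_0>0$. The total duration of the excursions indexed by $(z_0-z,z_0)$ is a.s. $o(z)$, because it is a driftless subordinator in $z$. The number of $w$-excursions indexed by $(z_0-w^\vartheta,z_0)$ is Poisson with mean $2c_0w^{\vartheta-d}$. By the Borel–Cantelli lemma it exceeds half its mean for all small dyadic $w$. Mecke's formula for the Poisson process of excursions shows that both statements hold simultaneously at all $z_0$ that carry an excursion. This proves (ii). □

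PROPOSITION 6.2. *Suppose that $\beta\ne0$ and $\nu<2\min(1,\alpha)$, and let $t_0$ be the first zero of $X$. Almost surely on $\{t_0<t_1\}$, the function $\sigma(A(t_0)+\cdot)$ satisfies Hypothesis 5.1.*

PROOF. Move the origins of $t$ and $x$ to $t_0$ and $A(t_0)$. This multiplies the expressions in (2.2) by $e^{p\beta t_0}$ and $e^{-\beta t_0}$, respectively. By the strong Markov property and equivalence of laws, we may assume that $X$ is $\mathrm{BESQ}(\nu)$ from zero. Put $\vartheta=\min(d,\alpha-\nu/2)/5$.

Given $\eta_1>0$, consider the event that $X$ vanishes somewhere in $[1,2)$, vanishes nowhere in $[2,60]$, and satisfies

$$|(t-2)X(t)^\alpha-1|<\eta_1,\qquad 2.1\le t\le60.\tag{6.2}$$

It has positive probability, by the Markov property and the support theorem in $(0,\infty)$. Let $\gamma$ be the last zero before time $2$. By Lemma 6.1, for large $H$ the probability remains positive if we also require that

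$$\sup_{[0,60]}X\le H,\qquad \int_{1/2}^1X^\alpha\,ds\ge\frac1H,\qquad \int_\gamma^tX^\alpha\,ds\le HX(t)^\alpha\quad(\gamma<t\le60),\tag{6.3}$$

and that (ii) holds for all dyadic $w\le1/H$. Call the resulting event $E$.

For $h=200^{-j}$, the processes $X(h\,\cdot)/h$ form a stationary sequence in $j$. By the ergodic theorem, the indices for which this process belongs to $E$ have an asymptotic density. By Blumenthal's law the density equals $\mathbf P(E)>0$. For each such $h$ put
$$\lambda=e^{p\beta t_0}h^{1+\alpha},\qquad \ell=-\beta e^{-\beta t_0}h,\qquad g=A(h\gamma),\qquad x_1=A(3h),$$
where $\gamma$ now refers to the rescaled process. We show that these are $\eta$-blocks when $\eta_1$ and then $h$ are small. Constants below may depend on $t_0$ and $H$, but not on $h$.

For $2.1\le t\le60$, condition (6.2) gives
$$u:=\frac{A(ht)-x_1}{\lambda}=(1+O(\eta_1+h))\log(t-2),\qquad \frac{\lambda}{\ell}\sigma'(A(ht))=(1+O(\eta_1+h))(t-2),$$
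with implied constants independent of $H$. The range of $u$ contains $[-2,3]$. This proves (c) and $g+\lambda<x_1$. By (6.1) and (6.3), $(x-g)|\sigma'(x)|\le Ch$ on $(g,A(60h)]$, which proves (b). Condition (a) follows from continuity.

By (6.3), $A(60h)\le C\lambda$ and the span lies in $[A(h/2),A(60h)]$. The spans are therefore disjoint and correctly ordered. Positive density of the indices gives the required limit for the scales.

It remains to prove (d). Choose a dyadic $w$ with $w^\vartheta$ comparable to $\lambda^7$. By (ii), within time $hw^\vartheta$ before $h\gamma$ there are at least $c_0w^{\vartheta-d}$ disjoint time intervals of length at least $hw$, over each of which $A$ increases by at most $s/2$, where
$$s=C\lambda w^{1+\alpha}.$$
Their images under $A$ lie within $C\lambda^8$ of $g$. For small $h$ we have $\lambda^L\le s\le C\lambda^8<r$, with $L=2+7(1+\alpha)/\vartheta$.

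For each of these intervals, the set of $x$ such that $[x,x+s]$ contains its image has length at least $s/2$ and lies in $[g-r,g]$. Across the image, $\sigma$ changes by at least $chw$. A square of a sum of nonnegative terms dominates the sum of their squares, so
$$\frac1{s^2}\int_{g-r}^g[\sigma(x+s)-\sigma(x)]^2\,dx\ge\frac{cw^{\vartheta-d}(hw)^2}{s}\ge\frac{ch^2}{\lambda}\,w^{\vartheta+\nu/2-\alpha}\ge c\lambda w^{-4\vartheta}\ge c\lambda^{-27}.$$
This exceeds $r^{-2}=\lambda^{-14}$ for small $h$. □

THEOREM 6.1. *If $\beta=0$ or $\nu\ge2\min(1,\alpha)$, then the system (1.2)–(1.3) has a strong solution and pathwise uniqueness holds. If $\beta\ne0$ and $\nu<2\min(1,\alpha)$, then it has no strong solution and pathwise uniqueness fails.*

PROOF. In the first case, Propositions 2.2 and 6.1 and Theorem 3.1 show that two solutions agree until $e^{-\beta t}Y(t)$ reaches $\partial I$ or $t=t_1$. Let $I\uparrow(0,\infty)$ and $t_1\to\infty$. The solutions agree until they reach zero, where both are absorbed. Proposition 2.1 gives a strong solution.

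In the second case, suppose that $Y$ is a strong solution. Condition on $W_1$, which is $\mathscr G_0$-measurable. For almost every path of $W_1$, the process $Y$ is a solution with a deterministic catalyst and is a function of $W_2$. Since $X$ reaches zero with positive probability, we can fix such a path, and a number $t_1>t_0$, for which the conclusion of Proposition 6.2 holds.

Let $U$ be a compact neighbourhood of $y$ in the interior of $I$. On $I$ we have $(\log k)'(z)=p/z$ and $(\log k)''(z)=-p/z^2$, so the assumptions of Section 4 are met.

By Proposition 2.2, some solution of (2.3) from $(0,y)$ satisfies $(x,M)(\cdot\wedge v_*)=\Phi(W)$ for a measurable map $\Phi$. By Proposition 2.3, every solution satisfies this identity. This is the familiar use of joint uniqueness in law; compare [3] and [13]. Thus any two solutions with the same $W$ agree up to $v_*$.

Now run a weak solution of (2.3) until $x=A(t_0)$. In the time variable $x$, the martingale $M$ has a bounded diffusion coefficient, so with positive probability it has remained in $U$. On that event continue with the pair from Theorem 5.1, using its regular conditional law given the initial value. Off that event continue with a single solution. We obtain two solutions with the same Brownian motion which, with positive probability, differ before $v_*$. This is a contradiction.

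Hence there is no strong solution. By Proposition 2.1, pathwise uniqueness fails. □

COROLLARY 6.1. *Let $\alpha=1$ and $\beta\ne0$. For every $p>0$, the system (1.2)–(1.3) has a strong solution if and only if the Feller condition $\nu\ge2$ holds.*

COROLLARY 6.2. *Equation (1.4) has no strong solution, and pathwise uniqueness fails for it. There is also an equation (1.1) in $\mathbb R^2$ with no strong solution for which $\sqrt{a_1}$, $\sqrt{a_2}$ and $F$ are bounded and smooth with all derivatives bounded.*

PROOF. The preceding proofs use only the law of $X$ and the fact that $X$ is a function of $W_1$. The process $X=W_1^2$ is $\mathrm{BESQ}(1)$ from zero. Hence (1.4) is the case $\nu=\alpha=\beta=1$, $p=2$.

For the second assertion take $\alpha=2$ instead, so that $\sqrt{a_2(z)}=z_1^2z_2$ near the initial point $(0,1)$. Modify this function and $F$ outside a neighbourhood of that point to make them bounded and smooth with bounded derivatives, keeping $\sqrt{a_2}$ nonnegative. Here $t_0=0$, so the contradiction in the proof of Theorem 6.1 can be reached with $I$ and $t_1$ arbitrarily small. It is therefore unaffected by the modification. □
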